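\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}[1]{\langle #1\rangle}

\begin{document}

\title{Almost All Simple Braids Have the Same Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the topological entropy of a typical simple braid on $n$ strands.
It is $\log(\kappa n)+o(1)$, where $\kappa\approx 0.1366$ is the norm of an explicit integral operator.
The same constant governs random products of simple braids, uniformly in the number of factors.
We also find the largest entropy of a simple braid and the exponent of the lower tail, which shows that zero entropy is superexponentially rare.
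Underlying these results is a formula that gives the stretch factor of every simple braid, to within $\epsilon n$, as the spectral radius of a matrix whose size depends only on $\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Each permutation $w\in S_n$ lifts to exactly one positive braid $\sigma_w\in\Br_n$ in which no pair of strands crosses twice.
These lifts are the \emph{simple braids}, the Garside generators of the braid group \cite{em}.
Viewing a braid $\beta$ as a mapping class of the disk with $n$ marked points, we write $h(\beta)$ for the infimum of the topological entropies of its representatives, and $\lambda(\beta)=e^{h(\beta)}$ for its \emph{stretch factor}.

Robitaille and Trinh proved that $h(\sigma_w)>0$ for a proportion of $w\in S_n$ that tends to $1$ \cite{rt}.
Their argument follows three strands at a time, and leaves the size of the entropy undetermined.
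We show that it is asymptotically independent of $w$.
Let $\kappa$ be the norm of the integral operator on $L^2[0,1]$ with kernel
\begin{align}\label{eq:kernel}
K(x,z)=\frac{2xz(1-x)(1-z)}{xz+(1-x)(1-z)}.
\end{align}
Numerically, $\kappa\approx0.1366$.

\begin{thm}\label{thm:main}
For every $\epsilon>0$, all but an exponentially small proportion of the simple braids on $n$ strands satisfy
\[
|h(\sigma_w)-\log(\kappa n)|<\epsilon.
\]
\end{thm}

We can also describe both ends of the distribution.

\begin{thm}\label{thm:ends}
\leavevmode
\begin{enumerate}
\item The largest entropy of a simple braid on $n$ strands is $\log(2n/\pi)+o(1)$.
\item For every $0<s<\frac12$, there is a constant $C$ with the following property.
If $0<\epsilon<1$ and $n$ is large in terms of $\epsilon$, then the proportion of simple braids with $\lambda(\sigma_w)\le\epsilon n$ lies between $(\frac13\epsilon^{1/2})^n$ and $(C\epsilon^s)^n$.
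\end{enumerate}
In particular, the proportion with zero entropy decays faster than any exponential.
\end{thm}

Theorem \ref{thm:precise} extends Theorem \ref{thm:main} to products of any number of simple braids, with bounds independent of that number.

The proofs start from an exact rule for the action of a simple braid on a curve: one draws a taut string through the graph of the permutation.
It leads to a formula, Theorem \ref{thm:formula}, that computes $\lambda(\sigma_w)$ to within $\epsilon n$ for \emph{every} $w$ from a bounded number of permutation statistics.
We then study the typical, small, and large values of these statistics.

\subsection{}

Most work on generic braids keeps $n$ fixed and lets the length grow.
In that regime, pseudo-Anosov elements are generic for random walks, by Maher and Sisto \cite{maher,sisto}.
They are generic in balls of the Cayley graph by Caruso and Wiest for the simple generators \cite{cw}, and exponentially so for all finite generating sets of a mapping class group by Ding and Yang \cite{dy}.
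Along a random walk on a mapping class group, lengths of curves and stretch factors have an exponential growth rate \cite{karlsson,dh}, but these theorems do not evaluate it.
For the walk whose steps are uniform simple braids, Theorem \ref{thm:precise} shows that the entropy per step is $\log(\kappa n)+o(1)$.

The uniform measure on a ball is far from that of a random walk when $n$ is large.
Our tail bound is strong enough to reach it all the same.

\begin{cor}\label{cor:ball}
There is an absolute constant $C$ such that the following holds for each $\ell\ge1$.
In the ball of radius $\ell$ in $\Br_n$ with respect to the simple braids, the proportion of elements with
\[
\ell(\log n-C)\le h(\beta)\le\ell\log n
\]
tends to $1$ as $n\to\infty$.
\end{cor}

Theorem \ref{thm:main} produces a pseudo-Anosov component with stretch factor about $\kappa n$.
We do not address the conjecture of \cite{rt} that this component is typically the whole disk.
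We also expect the exponent $\frac12$ in Theorem \ref{thm:ends} to persist when $\epsilon$ is a negative power of $n$.
In that range, we prove only the lower bound (Proposition \ref{prop:family}).

\begin{conj}\label{conj}
For $0\le\alpha\le1$, the number of simple braids on $n$ strands with entropy at most $\alpha\log n$ is $(n!)^{(1+\alpha)/2+o(1)}$.
\end{conj}

\subsection{}

The entropy of an individual braid can be computed by the train-track algorithm of Bestvina and Handel \cite{bh}.
Our matrices are coarse substitutes for their transition matrices that can be read directly off the permutation.
The constant $2/\pi$ was found by Misiurewicz and Nitecki in the analogous extremal problem for interval maps \cite{mn}; see also \cite{gt}.
The upper bound in Theorem \ref{thm:ends}(1) is essentially theirs, and the new point is that braids attain it.
The repeated trials in Section \ref{sec:long} are in the spirit of the Schottky arguments for random walks, as in \cite{gouezel}.

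\section{Topological Entropy}\label{sec:entropy}

This section recalls how entropy is measured by loops, and records a fact about spectral radii.

\subsection{}

Place the marked points at $(1,0),\dots,(n,0)$.
Their complement retracts onto a planar graph $\Gamma$ with vertices $0,\dots,n$, where the vertex $g$ sits at $(g+\frac12,0)$.
Two edges $u_p$ and $d_p$ join $p-1$ to $p$, passing respectively above and below the $p$th marked point.
We use these names in either direction of travel, and call $p$ the \emph{index} of both edges.

A path is \emph{monotone} if it always moves right or always moves left.
A reduced path reverses direction only at a \emph{turn}, which consists of $u_p$ and $d_p$ in succession.
Loops are read cyclically, so that every nontrivial free homotopy class contains a unique reduced loop.
If $\gamma$ is a reduced loop, then $|\gamma|$ is its number of edges, and $\beta\gamma$ is the reduced loop representing its image under $\beta$.
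The following is part of Nielsen--Thurston theory; see \cite[Exp.~10]{flp} and \cite{boyland}.

\begin{thm}\label{thm:growth}
For every $\beta\in\Br_n$,
\[
\lambda(\beta)=\sup_\gamma\,\limsup_{r\to\infty}|\beta^r\gamma|^{1/r}.
\]
This number is the largest stretch factor on a pseudo-Anosov component of $\beta$, or $1$ if there is no such component.
\end{thm}

In particular, $\lambda$ is unchanged by conjugation, inversion, reflection, and multiplication by the full twist $\Delta^2$.

\subsection{}

We write $\rho$ for the spectral radius and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.
Quantitative forms of the next lemma are known \cite{bandtlow}.

\begin{lem}\label{lem:continuity}
For every $0<\epsilon<1$ there is $\delta>0$ with the following property.
If $A,B$ are square matrices of the same arbitrary size, with $\|A\|_2,\|B\|_2\le1$ and $\|A-B\|_2\le\delta$, then $\rho(A)\ge\rho(B)-\epsilon$.
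\end{lem}

\begin{proof}
We may assume $\rho:=\rho(B)\ge\epsilon$.
Choose $m_0\ge3$ such that $2^{2-m_0}\le\epsilon^2/4$ and $(\epsilon^2/8)^{1/(m_0-2)}\ge1-\epsilon$.
The squared moduli of the eigenvalues of either matrix sum to at most $1$.
So at most $d=\lfloor4/\epsilon^2\rfloor$ eigenvalues of $B$ have modulus at least $\rho/2$.
By Dirichlet's approximation theorem, there is a positive multiple $m\le6^dm_0$ of $m_0$ for which their $m$th powers all have argument in $[-\frac\pi3,\frac\pi3]$.
Then
\[
|\tr B^m|\ge\tfrac12\rho^m-(\rho/2)^{m-2}\ge\tfrac14\rho^m.
\]
Also $|\tr A^m-\tr B^m|\le m\delta$, which is at most $\epsilon^m/8$ if $\delta$ is small in terms of $\epsilon$.
Hence $\rho(A)^{m-2}\ge|\tr A^m|\ge\rho^{m-2}\epsilon^2/8$, and $\rho(A)\ge(1-\epsilon)\rho\ge\rho-\epsilon$.
\end{proof}

\section{Simple Braids}\label{sec:braids}

\subsection{}

The braid $\sigma_w$ is traced out by the following motion.
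Slide the $p$th marked point vertically to $(p,w(p))$, rotate the plane by the quarter turn $(x,z)\mapsto(z,-x)$, and slide the points vertically back to the axis.
Indeed, two points exchange their horizontal order exactly when $w$ inverts them, and they do so once, clockwise.
We take clockwise crossings to be positive and compose braids as maps.
Our theorems do not depend on these conventions.

For $0\le g\le n$, let $W_g$ be the monotone path from $0$ to $n$ whose edge of index $y$ is
\[
u_y\ \text{ if }w^{-1}(y)>g,\qquad d_y\ \text{ if }w^{-1}(y)\le g.
\]
Let $W_g[z,z']$ be the portion from the vertex $z$ to the vertex $z'$, traversed backward if $z>z'$.

Let $\gamma=e_1\cdots e_r$ be a loop, and let $g_s$ be the vertex between $e_s$ and $e_{s+1}$.
A \emph{system of heights} for $\gamma$ is a choice of $z_s\in\{0,\dots,n\}$ for each $s$, such that $z_s\ge w(p)$ if $e_s=u_p$, and $z_s<w(p)$ if $e_s=d_p$.
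We call $W_{g_s}[z_s,z_{s+1}]$ the \emph{move} at $g_s$.
The system is \emph{taut} if it minimizes $\sum_s|z_{s+1}-z_s|$.

\begin{lem}\label{lem:taut}
For any system of heights, the concatenation of the moves represents the image of $\gamma$ under $\sigma_w$.
If $\gamma$ is reduced and the system is taut, then:
\begin{enumerate}
\item A maximal run of edges of constant height $z$ contains an edge $u_p$ with $w(p)=z$ if it is a local maximum, and an edge $d_p$ with $w(p)=z+1$ if it is a local minimum.
\item The concatenation of the moves is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
After the first slide, draw $e_s$ as a horizontal segment at height $z_s+\frac12$, and join consecutive segments along the vertical lines $x=g_s+\frac12$.
The quarter turn takes the $p$th marked point to $(w(p),-p)$.
It takes the line $x=g+\frac12$ to a horizontal line that passes above this point exactly when $p>g$.
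This proves the first assertion.

If (1) failed, we could lower or raise the whole run by $1$, contradicting tautness.
For (2), cancellation could only occur between the moves at the two ends $g,g'$ of a locally extremal run.
The two edges of a turn have different heights, so the run is monotone.
Hence $g$ and $g'$ lie on opposite sides of the marked point $p$ given by (1).
Thus $W_g$ and $W_{g'}$ have different edges of index $w(p)$, and these are the two edges that would have to cancel.
\end{proof}

Since $\sigma_w^{-1}$ is the reflection of $\sigma_{w^{-1}}$ in the horizontal axis, we deduce that
\begin{align}\label{eq:trivial}
n^{-1}|\gamma|\le|\sigma_w\gamma|\le n|\gamma|.
\end{align}

\subsection{}

Fix an odd integer $b\ge3$, and suppose $n\ge b^2$.
Divide $\{1,\dots,n\}$ into the \emph{boxes}
\[
I_j=\{y\mid(j-1)n/b<y-\tfrac12<jn/b\},\qquad 1\le j\le b,
\]
and write $\bx{y}=j$ for $y\in I_j$.
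The size of each box differs from $n/b$ by less than $1$, and $\bx{n+1-y}=b+1-\bx{y}$.
Let $N_{ij}(w)=|w(I_i)\cap I_j|$.

Let $v,w\in S_n$, where we think of $\sigma_v$ as acting just before $\sigma_w$.
The \emph{label} of $y$ is the pair $(\bx{v^{-1}(y)},\bx{w(y)})$.
Given a \emph{threshold} $(i,k)\in\{1,\dots,b\}^2$, we say that $y$ is
\begin{align*}
\text{\emph{low}}&\quad\text{if }\bx{v^{-1}(y)}\le i\text{ and }\bx{w(y)}\le k,\\
\text{\emph{high}}&\quad\text{if }\bx{v^{-1}(y)}>i\text{ and }\bx{w(y)}>k.
\end{align*}
Read the elements of $I_j$ in order, skipping those that are neither low nor high.
A \emph{change} is a pair of successive elements of which one is low and the other high.
Let $a_{ijk}$ be the number of changes, and set
\[
\eta_{ijk}=2(N_{ij}(v)+N_{jk}(w)+1).
\]
We define three $b^2\times b^2$ matrices $M^-(v,w)$, $M(v,w)$, $M^+(v,w)$, with rows and columns indexed by pairs of boxes.
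Their entries in row $(i,j)$ and column $(j,k)$ are respectively
\[
\max(a_{ijk}-\eta_{ijk},0),\qquad a_{ijk},\qquad a_{ijk}+\eta_{ijk},
\]
and their other entries vanish.

\subsection{}

A \emph{fragment of type $(i,j)$} relative to $v$ is a nonempty monotone path with indices in $I_j$, whose edge of index $y$ is $u_y$ whenever $\bx{v^{-1}(y)}>i$, and $d_y$ whenever $\bx{v^{-1}(y)}<i$.
It is a \emph{passage} if it uses every index in $I_j$.
If $g$ is an endpoint of an edge with index in $I_j$, then every nonempty portion of $W_g$ with indices in $I_k$ is a fragment of type $(j,k)$ relative to $w$.

We say that a path \emph{produces} certain paths if every copy of it in a reduced loop gives rise to copies of them in the image loop.
The new copies must be edge-disjoint from each other, including those that arise from edge-disjoint originals.

\begin{lem}\label{lem:transfer}
Let $v,w\in S_n$.
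\begin{enumerate}
\item Under $\sigma_w$, a passage of type $(i,j)$ relative to $v$ produces at least $a_{ijk}-\eta_{ijk}$ passages of type $(j,k)$ relative to $w$, simultaneously for all $k$.
\item Suppose a loop is a concatenation of fragments relative to $v$.
Then its image under $\sigma_w$ is homotopic to a concatenation of fragments relative to $w$, to which each old fragment of type $(i,j)$ contributes at most $a_{ijk}+\eta_{ijk}$ of type $(j,k)$, for each $k$, and no others.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i,j,k$, and write $I_k=\{y_0+1,\dots,y_1\}$.
Call $y\in I_j$ \emph{clear} if $\bx{v^{-1}(y)}\ne i$ and $\bx{w(y)}\ne k$.
At most $N:=N_{ij}(v)+N_{jk}(w)$ elements are not clear.

(1) Choose taut heights on the ambient loop.
For all but at most $2N$ of the changes $y<y'$, the whole interval $[y,y']$ is clear.
Consider the part of the passage with these indices.
Its high end is a $u$-edge, so has height greater than $y_1$.
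Its low end is a $d$-edge, so has height less than $y_0$.
By Lemma \ref{lem:taut}(1) and clearness, the height has no local extremum strictly between $y_0$ and $y_1$ on this part.
So its moves contain a monotone path between $y_0$ and $y_1$, which is a passage of type $(j,k)$.
By Lemma \ref{lem:taut}(2), this passage survives in the reduced image.
Different changes use different moves, and different $k$ use different indices, so the new passages are edge-disjoint.

(2) Read each fragment from left to right.
Start at height $0$, give each edge the permitted height nearest to the previous one, and return to height $0$ after the last edge.
The resulting moves represent the image, and we cut them into fragments at the ends of the boxes.
It remains to count the moves that meet $I_k$, meaning that they use an index in $I_k$.

Every nonempty move but the last is caused either by an edge $u_y$, and rises to $w(y)$, or by an edge $d_y$, and falls to $w(y)-1$.
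Suppose that $y$ is clear and the move meets $I_k$.
In the first case, $y$ is high and the move ends above $y_1$.
In the second, $y$ is low and the move ends below $y_0$.
In both cases, the next move to meet $I_k$ goes in the opposite direction.
So along an interval of clear indices, the moves that meet $I_k$ are caused by alternately high and low elements, and they outnumber the changes in that interval by at most $1$.
There are at most $N+1$ maximal such intervals.
Adding the moves caused by the other edges, and the last move, we get at most $a_{ijk}+2N+2$.
\end{proof}

\subsection{}

For $\vec w=(w_1,\dots,w_\ell)\in S_n^\ell$, set $w_0=w_\ell$ and
\[
\sigma_{\vec w}=\sigma_{w_\ell}\cdots\sigma_{w_1},\qquad
M(\vec w)=M(w_0,w_1)M(w_1,w_2)\cdots M(w_{\ell-1},w_\ell).
\]
Define $M^\pm(\vec w)$ in the same way.

\begin{prop}\label{prop:sandwich}
We have $\rho(M^-(\vec w))\le\lambda(\sigma_{\vec w})\le\rho(M^+(\vec w))$.
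\end{prop}

\begin{proof}
A passage of any type lies in a reduced loop: return along the opposite edges.
By Lemma \ref{lem:transfer}(1), the length of the $r$th iterate of this loop is at least the corresponding row sum of $M^-(\vec w)^r$.
In the other direction, every edge is a fragment, and every fragment has at most $n$ edges.
So by Lemma \ref{lem:transfer}(2), $|\sigma_{\vec w}^r\gamma|$ is at most $n|\gamma|$ times the largest row sum of $M^+(\vec w)^r$.
Now apply Theorem \ref{thm:growth}.
\end{proof}

\begin{thm}\label{thm:formula}
Let $\ell\ge1$ and $\epsilon>0$.
If $b$ is large in terms of $\ell$ and $\epsilon$, then for all $n\ge b^2$ and all $\vec w\in S_n^\ell$, the numbers
\[
\lambda(\sigma_{\vec w}),\qquad\rho(M(\vec w)),\qquad\rho(M^\pm(\vec w))
\]
are within $\epsilon n^\ell$ of each other.
\end{thm}

\begin{proof}
It suffices to compare $\rho(M^-(\vec w))$ with $\rho(M^+(\vec w))$.
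The entries of $M^\pm(v,w)/(12n)$ are at most $1/b$, so its row and column sums are at most $1$.
The entries of $(M^+(v,w)-M^-(v,w))/(12n)$ are nonnegative, and their sum is at most $2\sum\eta_{ijk}/(12n)\le b$.

Set $A^\pm=M^\pm(\vec w)^2/(12n)^{2\ell}$.
Each entry of $A^\pm$ is a sum of $b^{2\ell-2}$ products, each at most $b^{-2\ell}$.
So the entries are at most $b^{-2}$, and $\|A^\pm\|_2\le1$.
The entries of $A^+-A^-$ lie in $[0,b^{-2}]$, and by telescoping, their sum is at most $2\ell b$.
Thus $\|A^+-A^-\|_2^2\le2\ell/b$, and Lemma \ref{lem:continuity} applies.
\end{proof}

\section{Random Permutations}\label{sec:random}

\subsection{}

Call a pair $(v,w)$ \emph{regular} if, for all $i,j,k$,
\[
\Bigl|a_{ijk}-\frac nbK\Bigl(\frac ib,\frac kb\Bigr)\Bigr|\le\frac n{b^2}
\qquad\text{and}\qquad N_{ij}(v),\,N_{jk}(w)\le\frac{2n}{b^2}.
\]

\begin{lem}\label{lem:regular}
Fix $b$.
Let $v,w$ be uniformly random permutations that are either independent or equal.
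Then the probability that $(v,w)$ is not regular is exponentially small in $n$.
\end{lem}

\begin{proof}
Let $J$ be an interval of bounded length.
As $n\to\infty$, the labels of the elements of $J$ become independent and uniform on $\{1,\dots,b\}^2$, uniformly in the position of $J$.
This is clear if $v,w$ are independent.
If $v=w$, then $w(J)\cap J=\emptyset$ with probability $1-O(1/n)$, and given this event, $w|_J$ and $w^{-1}|_J$ are independent uniform injections into the complement of $J$.

A uniform label is low with probability $P=ik/b^2>0$, and high with probability $P'=(1-i/b)(1-k/b)$.
In an independent sequence of labels, a given term therefore begins a change with probability $2PP'/(P+P')=K(i/b,k/b)$.
Letting the length of $J$ grow, we see that the mean of $a_{ijk}$ is $\frac nbK(i/b,k/b)+o(n)$.
The mean of $N_{ij}$ is $n/b^2+O(1)$.

A transposition alters each of these statistics by a bounded amount.
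By Maurey's inequality \cite{maurey}, such a function of independent uniform permutations deviates from its mean by $\delta n$ with exponentially small probability, for each fixed $\delta>0$.
\end{proof}

\subsection{}

Let $Q^\pm$ be the symmetric $b\times b$ matrices with entries
\[
Q^\pm_{ik}=\frac1b\max\Bigl(K\Bigl(\frac ib,\frac kb\Bigr)\pm\frac{11}b,\,0\Bigr).
\]
Since $K(x,z)\le2\min(xz,(1-x)(1-z))$, the kernel $K$ extends continuously to the closed square.
Hence $\rho(Q^\pm)\to\kappa$ as $b\to\infty$.

Let $\widehat Q^\pm$ be the $b^2\times b^2$ matrix with entry $Q^\pm_{ik}$ in row $(i,j)$ and column $(j,k)$.
It is $Q^\pm\otimes1$ times a permutation matrix, and its square is $Q^\pm\otimes Q^\pm$.
So its operator norm and spectral radius both equal $\rho(Q^\pm)$.
For a regular pair, $\eta_{ijk}\le10n/b^2$, so entry by entry,
\begin{align}\label{eq:compare}
n\widehat Q^-\le M^-(v,w)\le M^+(v,w)\le n\widehat Q^+.
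\end{align}

From here to the end of Section \ref{sec:long}, fix $0<\epsilon<\kappa/10$, fix $b$ such that $|\rho(Q^\pm)-\kappa|<\epsilon$, and let $n$ be large.
The $w_t$ will be independent and uniform.
We call an event \emph{overwhelming} if it fails with probability at most $e^{-\tau n}$, where $\tau>0$ depends only on $\epsilon$ and $b$.

\begin{prop}\label{prop:short}
For $1\le\ell\le n^{12}$, the event $|\lambda(\sigma_{\vec w})^{1/\ell}-\kappa n|\le\epsilon n$ is overwhelming.
\end{prop}

\begin{proof}
By Lemma \ref{lem:regular}, the event that all $\ell$ pairs $(w_{t-1},w_t)$ are regular is overwhelming.
Apply \eqref{eq:compare} and Proposition \ref{prop:sandwich}.
\end{proof}

\subsection{}

To evaluate $\kappa$, substitute $x=\frac12(1+\xi)$ and $z=\frac12(1+\zeta)$ in \eqref{eq:kernel}.
The leading eigenfunction is even in $\xi$, and on even functions, the kernel acts as
\[
\frac{(1-\xi^2)(1-\zeta^2)}{4(1-\xi^2\zeta^2)}=\frac14\sum_{p\ge0}(1-\xi^2)\xi^{2p}\,(1-\zeta^2)\zeta^{2p}.
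\]
Passing to the Gram matrix of these functions, we find that $\kappa$ is the largest eigenvalue of the Hankel matrix $(H_{p+q})_{p,q\ge0}$, where
\[
H_m=\frac{2}{(2m+1)(2m+3)(2m+5)}.
\]

\section{Long Products}\label{sec:long}

A very long product will contain irregular pairs, at which the matrices $M^-$ may lose track of every passage.
Here we show that growth resumes soon afterward.

\subsection{}

Let $\phi$ be a nonnegative unit eigenvector of $Q^-$ for $\rho(Q^-)$, and pick $o$ with $\phi_o^2\ge1/b$.
The first and last rows of $Q^-$ vanish, so $1<o<b$.
Call passages of type $(o,o)$ \emph{central}.
If $4$ divides $r$, then the diagonal entry of $(\widehat Q^-)^r$ at $(o,o)$ is $((Q^-)^{r/2})_{oo}^2\ge b^{-2}\rho(Q^-)^r$.
So across $r$ consecutive regular pairs, a central passage produces at least
\begin{align}\label{eq:central}
b^{-2}((\kappa-\epsilon)n)^r
\end{align}
central passages, and in particular at least one.

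Fix $m$ with $m-1,\dots,m+2\in I_o$.
A \emph{switch at $p$} is a path of one of the two \emph{kinds} $u_pd_{p+1}$ and $d_pu_{p+1}$, traversed in either direction.
A \emph{hook} is a reduced path of the form $u_{p\pm1}u_pd_p$ or $d_{p\pm1}d_pu_p$ with $1<p<n$, or the reverse of one.
A \emph{curve} will mean the reduced loop of a simple closed curve that encloses at least $2$ and at most $n-1$ marked points.

\begin{lem}\label{lem:restart}
Let $C$ be a curve, or a subpath of a curve with at least $6n$ edges.
Depending only on $C$, we can prescribe at most three values of $v$ and two values of $w$ so that:
\begin{enumerate}
\item Under $\sigma_v$, the path $C$ produces at least $|C|/n^3$ switches at $m$, all of one kind determined by $C$.
\item Under $\sigma_w$, each of these switches produces a central passage.
\end{enumerate}
\end{lem}

\begin{proof}
A curve cannot follow the loop around one marked point, or around all of them, for more than a full circuit, since two of its lifts to the universal cover would then cross.
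Now take $6n$ consecutive edges of a curve, going around it repeatedly if necessary.
They include four consecutive maximal monotone pieces.
By the first remark, none of these is a single edge.
If there were no switch, each piece would use only $u$-edges or only $d$-edges.
If there were also no hook, each would have $n$ edges, again contradicting the first remark.
So there is a switch or a hook.
Up to reversal, there are fewer than $6n$ switches and hooks.
Hence $C$ contains at least $|C|/n^3$ disjoint copies of one of them.

If it is a switch at $p$, let $v$ send the index of its $u$-edge to $m+1$, and that of its $d$-edge to $m$.
The move at its middle vertex then contains the edges of $W_p$ with indices $m$ and $m+1$, and these form a switch.

If it is a hook $u_{p\pm1}u_pd_p$, let $v$ send $p$, $p\mp1$, $p\pm1$ to $m$, $m+1$, $m+2$ respectively.
The three heights are at least $m+2$, at least $m$, and less than $m$.
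So the image descends through the indices $m+1$ and $m$ in succession.
It crosses the first along $W_{p-1}$ or $W_p$, and the second in the move at the turn.
These edges are $u_{m+1}$ and $d_m$ if the hook starts with index $p-1$, and $d_{m+1}$ and $u_m$ if it starts with index $p+1$.
For a hook $d_{p\pm1}d_pu_p$, use the values $m+1$, $m$, $m-1$ instead.
The image then ascends through a switch in the same way.

For (2), let $w$ send the index of the $u$-edge of the switch to $n$, and that of its $d$-edge to $1$.
The move at the middle vertex is then all of $W_m$, which contains a central passage.
\end{proof}

\subsection{}

Set $T=4n^{10}$.
We refer to the moment after $\sigma_{w_t}$ has acted as \emph{time $t$}.

\begin{lem}\label{lem:long}
Let $\ell\ge n^{11}$, and let $\gamma$ be a fixed curve.
Then the following events are overwhelming:
\[
|\sigma_{\vec w}\gamma|\ge((\kappa-3\epsilon)n)^\ell,\qquad\lambda(\sigma_{\vec w})\le((\kappa+3\epsilon)n)^\ell.
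\]
\end{lem}

\begin{proof}
First consider a block of $T$ factors acting on an arbitrary curve $\gamma'$.
Call the block \emph{good} if its consecutive pairs are regular and, for some $t\in\{4,8,\dots,4n^6\}$, the permutations $w_{t-1},w_t$ obey the prescription of Lemma \ref{lem:restart} for the curve present at time $t-2$.
Given the past, each of these $n^6$ trials succeeds with probability at least $n^{-5}$.
So goodness is overwhelming, uniformly in $\gamma'$.

In a good block, \eqref{eq:trivial} gives at least $n^{-t-3}|\gamma'|$ central passages at time $t$.
By \eqref{eq:central}, the block multiplies the length of $\gamma'$ by at least $((\kappa-2\epsilon)n)^T$.
By \eqref{eq:trivial}, \eqref{eq:compare}, and Lemma \ref{lem:transfer}(2), it multiplies the length of every loop by at most
\[
n^2b((\kappa+\epsilon)n)^{T-1}\le((\kappa+2\epsilon)n)^T.
\]

Now cut $\vec w$ into blocks, with fewer than $T$ factors left over, and follow the successive images of $\gamma$.
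By Markov's inequality, the event that at most a proportion $1/n$ of the blocks are not good is overwhelming.
Then at most $5\ell/n$ factors lie outside the good blocks.
Applying \eqref{eq:trivial} to these factors gives the first bound, and together with Theorem \ref{thm:growth}, the second.
\end{proof}

\subsection{}

To bound the stretch factor from below, we need a path that reproduces itself under the whole product.

\begin{prop}\label{prop:long}
For $\ell\ge n^{12}$, the event $\lambda(\sigma_{\vec w})\ge((\kappa-4\epsilon)n)^\ell$ is overwhelming.
\end{prop}

\begin{proof}
Define curves $\omega_0,\dots,\omega_\ell$ by requiring that $\omega_t=\sigma_{w_t}\omega_{t-1}$ and that $\omega_{\ell-T}$ be the curve of length $4$ around the first two marked points.
The inverse of a uniform simple braid is the reflection of a uniform simple braid, so Lemmas \ref{lem:restart} and \ref{lem:long} also apply backward in time.
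Thus we may assume
\[
|\omega_T|\ge\Lambda:=((\kappa-3\epsilon)n)^{\ell-2T}.
\]

\emph{Step 1.}
Try $s=T-4,T-8,\dots,4$ in this order.
By prescribing at most three values of $w_{s+1}^{-1}$, we can ensure that $\omega_s$ contains $N\ge\Lambda n^{-2T}$ switches at $m$ of a single kind.
Let $P$ be the switch at $m$ of the other kind.
By prescribing $w_s^{-1}(m)$ and $w_s^{-1}(m+1)$ to be $1$ and $n$ in a suitable order, we can ensure that every central passage relative to $w_s$ contains $P$.
Here we use $1<o<b$.
Each trial succeeds with conditional probability at least $n^{-5}$, so the existence of a success is overwhelming.
Fix the first successful $s$.
It depends only on $w_1,\dots,w_{\ell-T}$.

\emph{Step 2.}
We claim that for $\ell-T\le t\le\ell$, the switch $P$ at time $s$ produces a path $C_t$ at time $t$, depending only on $w_1,\dots,w_t$, with
\begin{align}\label{eq:bridge}
|C_t|+1\ge N/(4n^T).
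\end{align}
Lift $P$ to the universal cover of $\Gamma$, a planar tree.
Let $X,Y$ be the sets of ends lying beyond its two edges.
The opposite switches in $\omega_s$ give $N$ lifts of $\omega_s$ that cross the lift of $P$ at its middle vertex.
Each separates $X$ from $Y$ in the cyclic order on the ends.
They do not cross one another, so they are linearly ordered from $X$ to $Y$.

Braids lift to maps that preserve the cyclic order on the ends.
So at time $t$, we have $N$ ordered lifts of $\omega_t$ separating the image of $X$ from that of $Y$.
Let $C_t$ be a shortest path from the first of these lifts to the last.
All $N$ lifts meet it, and at most $|\omega_t|\le4n^T$ pass through any one vertex.
This gives \eqref{eq:bridge}.
The image of any line through the lift of $P$ crosses the first and last lifts, so it contains $C_t$.
Finally, the families of lifts attached to distinct copies of $P$ on one line cross that line one family after another.
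This order is also preserved, so the resulting copies of $C_t$ share no edge.
The claim follows.
Since $P$ occurs in some curve, so does $C_t$.

\emph{Step 3.}
Try $t=\ell-T+4,\ell-T+8,\dots,\ell$ in this order, asking that $w_{t-1},w_t$ obey the prescription of Lemma \ref{lem:restart} for $C_{t-2}$.
Again the existence of a success is overwhelming.
So is the regularity of all the cyclically consecutive pairs from $w_{\ell-T}$ through $w_\ell,w_1$ to $w_T$.
By \eqref{eq:central}, each central passage at time $t$ then produces one at time $\ell+s$, where we extend $\vec w$ periodically.

Altogether, a central passage at time $s$ produces at least $\Lambda n^{-4T}$ central passages one period later.
Iterating gives $\lambda(\sigma_{\vec w})\ge\Lambda n^{-4T}$, which suffices because $T/\ell\le4/n^2$.
\end{proof}

\section{Permutations with Few Changes}\label{sec:few}

\subsection{}

A small stretch factor forces the statistics $a_{ijk}$ to be small in a weighted sense.
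To estimate how often this happens, we reveal the labels one at a time.
Order the set $\Theta=\{1,\dots,b\}^2$ coordinatewise, and let $\mu=\mu_1\times\mu_2$ be a product probability measure on it.
The exponent $\frac12$ in Theorem \ref{thm:ends} comes from the square in the next lemma.

\begin{lem}\label{lem:square}
Every nonempty $X\subseteq\Theta$ contains an element $\theta$ such that
\[
\mu\{\theta'\in X\mid\theta'\le\theta\}\ge\mu(X)^2/9.
\]
\end{lem}

\begin{proof}
Suppose $\mu(X)=3\delta>0$.
Let $X_1$ consist of the $(i,k)\in X$ such that $\mu_1\{i'\le i\mid(i',k)\in X\}\ge\delta$.
Let $X_2$ consist of the $(i,k)\in X_1$ such that $\mu_2\{k'\le k\mid(i,k')\in X_1\}\ge\delta$.
Each step removes measure at most $\delta$, so $X_2$ is nonempty.
Any of its elements will do.
\end{proof}

Given a word $\theta_1\cdots\theta_r$ of labels and a threshold $\theta$, let $a(\theta)$ be the number of changes in the word, and let $n(\theta)$ be the number of letters that share a coordinate with $\theta$.

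\begin{lem}\label{lem:words}
For each $0<s<\frac12$, there is a constant $C_s$, depending only on $s$, with the following property.
For any $f:\Theta\to\mathbb R_{\ge0}$ and $r\ge1$,
\[
\sum\ \prod_{y=1}^r\mu(\theta_y)f(\theta_y)^s\le C_s^r,
\]
where the sum runs over the words for which $\sum_\theta\mu(\theta)f(\theta)(a(\theta)+n(\theta)+1)\le r$.
\end{lem}

\begin{proof}
Let $H_y$ be the set of thresholds for which the last low or high letter before position $y$ exists and is high.
It depends only on $\theta_1,\dots,\theta_{y-1}$.
Set
\[
\Phi_y(\theta)=
\begin{cases}
\{\theta'\notin H_y\mid\theta'\le\theta\}&\text{if }\theta\notin H_y,\\
\{\theta'\in H_y\mid\theta'\ge\theta\}&\text{if }\theta\in H_y,
\end{cases}
\qquad R_y(\theta)=\sum_{\theta'\in\Phi_y(\theta)}\mu(\theta')f(\theta').
\]
If $\theta'\in\Phi_y(\theta_y)$ shares no coordinate with $\theta_y$, then it lies in exactly one of $H_y$ and $H_{y+1}$.
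So $\theta'$ lies in $\Phi_y(\theta_y)$ for at most $a(\theta')+n(\theta')+1$ values of $y$.
The words in our sum therefore satisfy $\sum_yR_y(\theta_y)\le r$.
Hence the sum is at most
\[
e^r\sum_{\text{all words}}\ \prod_{y=1}^r\mu(\theta_y)f(\theta_y)^se^{-R_y(\theta_y)}.
\]
Summing from the last letter to the first, it suffices to bound $\sum_\theta\mu(\theta)f(\theta)^se^{-R_y(\theta)}$ in terms of $s$ alone.

The terms with $f<1$ contribute at most $1$.
For integers $p\ge0$ and $q\ge1$, let $X$ be the set of $\theta\notin H_y$ with $2^p\le f(\theta)<2^{p+1}$ and $q-1\le R_y(\theta)<q$.
Lemma \ref{lem:square} gives $2^p\mu(X)^2/9\le q$.
The same holds inside $H_y$, by reversing the order.
So the remaining terms contribute at most
\[
2\sum_{p\ge0}\sum_{q\ge1}3q^{1/2}2^{-p/2}\cdot2^{(p+1)s}e^{1-q},
\]
which is finite because $s<\frac12$.
\end{proof}

\subsection{}

We now combine this estimate with Theorem \ref{thm:formula}.
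Let $\Delta$ be the half twist.

\begin{prop}\label{prop:tail}
For each $0<s<\frac12$, there is a constant $C$ such that the following holds for all $\ell\ge1$ and $\epsilon>0$, once $n$ is large.
The proportion of $\vec w\in S_n^\ell$ with $\lambda(\sigma_{\vec w})\le(\epsilon n)^\ell$ is at most $(C\epsilon^s)^{n\ell}$.
The same is true with $\Delta\sigma_{\vec w}$ in place of $\sigma_{\vec w}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:formula}, we can fix $b$ so that all such $\vec w$ satisfy
\[
\rho:=\rho(M^+(\vec w))\le(2\epsilon n)^\ell.
\]
Consider the array of all $n\ell$ labels of the pairs $(w_{t-1},w_t)$.
For each $t$ and $j$, define functions of $(i,k)\in\Theta$ as follows.
Let $\nu_{tj}(i,k)$ be the number of elements of $I_j$ with label $(i,k)$, and set
\[
A_{tj}(i,k)=a_{ijk}+\eta_{ijk},\qquad
\mu_{tj}(i,k)=\frac{N_{ij}(w_{t-1})N_{jk}(w_t)}{|I_j|^2},\qquad
f_{tj}=\frac{\nu_{tj}}{\mu_{tj}A_{tj}},
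\]
with $f_{tj}=0$ where $\nu_{tj}=0$.
Note that $\mu_{tj}$ is a product probability measure.
Let $\Pi$ and $F$ be the products of $\mu_{tj}$ and of $f_{tj}$ over all the labels in the array.
Finally, set
\[
U=\prod_{t,i,j}N_{ij}(w_t)^{N_{ij}(w_t)},\qquad
D=\prod_{t,i,j}\Bigl(\frac{nN_{ij}(w_t)}{|I_i||I_j|}\Bigr)^{N_{ij}(w_t)}.
\]
Expanding the products gives $U/n^{n\ell}=\Pi/D$, and Jensen's inequality gives $D\ge1$.

The array determines the functions $\bx{w_t(\cdot)}$ and $\bx{w_t^{-1}(\cdot)}$, and these leave $\prod_{i,j}N_{ij}(w_t)!$ choices for $w_t$.
Since $N!\le N^N$ and $n!\ge(n/e)^n$, the array occurs with probability at most
\begin{align}\label{eq:array}
e^{n\ell}\,\Pi/D.
\end{align}

Next we bound $\rho$ from below, by the usual variational argument.
Let $\psi_\ell$ be a positive right eigenvector of $M^+(\vec w)$, and put $\psi_{t-1}=M^+(w_{t-1},w_t)\psi_t$, so that $\psi_0=\rho\psi_\ell$.
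Write $N=N_{ij}(w_{t-1})=\sum_k\nu_{tj}(i,k)$.
The inequality of arithmetic and geometric means gives
\[
\psi_{t-1}(i,j)^N\ge\prod_{k:\,\nu_{tj}(i,k)>0}\Bigl(\frac{NA_{tj}(i,k)\,\psi_t(j,k)}{\nu_{tj}(i,k)}\Bigr)^{\nu_{tj}(i,k)}.
\]
Multiply over $t,i,j$.
As $\sum_i\nu_{tj}(i,k)=N_{jk}(w_t)$, the entries of the $\psi_t$ cancel, leaving
\[
\rho^n\ge\frac U{\Pi F}=\frac{n^{n\ell}}{DF}.
\]
Thus $(2\epsilon)^{n\ell}DF\ge1$.
Multiplying \eqref{eq:array} by the $s$th power of this number, and using $D\ge1$, we see that the proportion in question is at most
\[
(e(2\epsilon)^s)^{n\ell}\sum_{\text{arrays}}\Pi F^s.
\]

Group the arrays according to the values of all the $\nu_{tj}(i,k)$ and $a_{ijk}$.
There are at most $(n+1)^{2\ell b^3}$ groups.
Within a group, $\mu_{tj}$ and $f_{tj}$ are fixed, and $\sum_\Theta\mu_{tj}f_{tj}A_{tj}=|I_j|$.
So the word of labels in each box satisfies the condition of Lemma \ref{lem:words}, and the group contributes at most $C_s^{n\ell}$.
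This proves the first claim.

The half twist acts on $\Gamma$ by a half turn.
It carries fragments of type $(i,j)$ relative to $w_\ell$ to fragments of type $(b+1-i,b+1-j)$ relative to the conjugate of $w_\ell$ by $y\mapsto n+1-y$.
To treat $\Delta\sigma_{\vec w}$, redefine $w_0$ to be this conjugate, and multiply $M^\pm(\vec w)$ on the right by the matrix of this permutation of types.
Proposition \ref{prop:sandwich} and Theorem \ref{thm:formula} hold with the same proofs.
So does the argument above, with $\psi_0(i,j)=\rho\,\psi_\ell(b+1-i,b+1-j)$, because $N_{ij}(w_0)=N_{b+1-i,\,b+1-j}(w_\ell)$.
\end{proof}

\subsection{}

The matching examples are permutations whose squares are close to the reversal.

\begin{prop}\label{prop:family}
If $n\ge m^2r$, then at least $((mr)!)^{m\ell}$ tuples $\vec w\in S_n^\ell$ satisfy $\lambda(\sigma_{\vec w})\le r^\ell$.
\end{prop}

\begin{proof}
Adding fixed points at the right does not affect the entropy, so assume $n=m^2r$.
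Divide $\{1,\dots,n\}$ into consecutive intervals $J_1,\dots,J_m$ of size $mr$.
Consider the tuples such that $|w_t(J_i)\cap J_j|=r$ and $w_tw_{t-1}(J_i)=J_{m+1-i}$ for all $t,i,j$.
For each $t$, there are $((mr)!/(r!)^m)^m$ ways to choose which interval contains each $w_t(y)$.
This choice determines which interval contains each $w_{t-1}^{-1}(y)$.
There remain $(r!)^{m^2}$ choices for each $w_t$, which gives the stated count.

Realize the powers of $\sigma_{\vec w}$ by alternating quarter turns about the center of the square $[1,n]^2$ with vertical slides.
The slide that precedes the $t$th quarter turn takes $(y,n+1-w_{t-1}^{-1}(y))$ to $(y,w_t(y))$.
So the slides keep each marked point in its cell $J_i\times J_j$, while the quarter turns permute the cells.
Consequently, $\sigma_{\vec w}^4$ is trivial outside the cells, up to a boundary twist.
In each cell, it acts as a product of $4\ell$ simple braids on $r$ strands.
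By \eqref{eq:trivial} and Theorem \ref{thm:growth}, $\lambda(\sigma_{\vec w})^4\le r^{4\ell}$.
\end{proof}

Taking $\ell=1$, $r=\lfloor n^\alpha\rfloor$, and $m=\lfloor\sqrt{n/r}\rfloor$ gives the lower bound in Conjecture \ref{conj}.

\section{Permutations with Many Changes}\label{sec:many}

\begin{prop}\label{prop:max}
We have $\max_{w\in S_n}\lambda(\sigma_w)=(2/\pi+o(1))n$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:formula}, it suffices to estimate $\rho(M(w,w))$, letting first $n$ and then $b$ tend to infinity.
For a $b\times b$ matrix $B$, the $b^2\times b^2$ matrix with entry $B_{jk}$ in row $(i,j)$ and column $(j,k)$ has the same spectral radius as $B$.

For the upper bound, let $B_{jk}$ count the pairs $y,y+1\in I_j$ for which exactly one of $\bx{w(y)}$ and $\bx{w(y+1)}$ exceeds $k$.
Then $a_{ijk}\le B_{jk}$, so $\rho(M(w,w))\le\rho(B)$.
Set $L=n/b+1$ and $k'=\min(k,b-k)$.
We have $B_{jk}\le L$ and $\sum_jB_{jk}\le2k'L$, since each element lies in at most two pairs.
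Adding the $2k'$ largest values of $\sin(\pi j/b)$, we get
\[
\sum_jB_{jk}\sin\frac{\pi j}b\le2L\sum_{p=1}^{k'}\cos\frac{(2p-1)\pi}{2b}=\frac L{\sin(\pi/2b)}\sin\frac{\pi k}b.
\]
The last column of $B$ vanishes, and $\sin(\pi k/b)>0$ for $k<b$.
Hence $\rho(B)\le L/\sin(\pi/2b)$, which is asymptotic to $2n/\pi$.

For the lower bound, we may assume that $n=4m$.
Describe $y$ by a triple $(p,\xi,\zeta)$ as follows.
Let $d=\min(y,n+1-y)$ and $p=\lceil d/2\rceil$, let $\xi$ be the sign of $y-\frac{n+1}2$, and let $\zeta=(-1)^d$.
Define an involution by $w(p,\xi,\zeta)=(m+1-p,\zeta,\xi)$.
Then
\[
w(y)=w^{-1}(y)=\tfrac n2+(-1)^dd+O(1).
\]
Let $G_{ij}$ be $1$ if $|\frac ib-\frac12|+|\frac jb-\frac12|\le\frac12-\frac2b$, and $0$ otherwise.
If $G_{ij}=G_{jk}=1$, then with $O(1)$ exceptions, the elements of $I_j$ are alternately low and high for the threshold $(i,k)$.
So $a_{ijk}\ge n/b-O(1)$, and $\rho(M(w,w))\ge(n/b-O(1))\rho(G)$.
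As $b\to\infty$, the ratio $\rho(G)/b$ tends to the norm of the operator whose kernel is the indicator function of $|x-\frac12|+|z-\frac12|\le\frac12$.
This operator has the eigenfunction $\sin\pi x$, with eigenvalue $2/\pi$.
\end{proof}

\section{Conclusion}

\noindent
We can now state our results for products.
The case $\ell=1$ below, together with Proposition \ref{prop:max}, gives Theorems \ref{thm:main} and \ref{thm:ends}.

\begin{thm}\label{thm:precise}
Let $\beta$ be a product of $\ell$ independent, uniformly random simple braids on $n$ strands.
\begin{enumerate}
\item For every $\epsilon>0$, there are $\tau>0$ and $n_0$ such that for all $n\ge n_0$ and all $\ell\ge1$,
\[
\Pr\Bigl(\Bigl|\frac{h(\beta)}\ell-\log(\kappa n)\Bigr|\ge\epsilon\Bigr)\le e^{-\tau n}.
\]
\item For every $0<s<\frac12$, there is a constant $C$ such that for all $\ell\ge1$ and $0<\epsilon<1$, and all $n$ large in terms of $\ell$ and $\epsilon$,
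\[
(\tfrac13\epsilon^{1/2})^{n\ell}\le\Pr\Bigl(\frac{h(\beta)}\ell\le\log(\epsilon n)\Bigr)\le(C\epsilon^s)^{n\ell}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition \ref{prop:short} when $\ell\le n^{12}$, and from Lemma \ref{lem:long} and Proposition \ref{prop:long} otherwise.

The upper bound in (2) is Proposition \ref{prop:tail}.
For the lower bound, apply Proposition \ref{prop:family} with $m=\lceil\epsilon^{-1/2}\rceil\le2\epsilon^{-1/2}$ and $r=\lfloor n/m^2\rfloor\le\epsilon n$.
It suffices to note that
\[
((mr)!)^m\ge m^{-n}(m^2r)!\ge m^{-n}n^{-m^2}n!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
The upper bound holds throughout the ball, by \eqref{eq:trivial}.

The inverse of a simple braid is $\Delta^{-1}$ times a simple braid, and conjugation by $\Delta$ permutes the simple braids.
So every element of the ball has the form $\Delta^{-p}\sigma_{\vec w}$ with $0\le p\le\ell$ and $\vec w\in S_n^\ell$.
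By Proposition \ref{prop:tail}, at most $(\ell+1)(C\epsilon^{1/3})^{n\ell}(n!)^\ell$ of them have stretch factor at most $(\epsilon n)^\ell$.

It remains to bound the size of the ball from below.
For $J,J'\subseteq\{1,\dots,n-1\}$, count the permutations $w$ such that $w$ has descent set $J$ and $w^{-1}$ has descent set $J'$.
By the Robinson--Schensted correspondence \cite[\S7.23]{stanley}, the count is $\sum_Yf_Y(J)f_Y(J')$, where $f_Y(J)$ is the number of standard tableaux with shape $Y$ and descent set $J$.
These counts form a Gram matrix, so the largest lies on the diagonal.
Hence for some $J$, there are at least $n!/4^n$ permutations $w$ such that both $w$ and $w^{-1}$ have descent set $J$.
Any product of $\ell$ of the corresponding simple braids is in Garside normal form \cite{em}, so distinct tuples give distinct braids.
The ball therefore has at least $(n!/4^n)^\ell$ elements.
Choosing $\epsilon$ with $4C\epsilon^{1/3}<1$ completes the proof.
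\end{proof}

\end{document}
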